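# Provable removal of perturbative crossings in quantum annealing through recursive $XX$-catalyst construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-stoquastic $XX$-catalysts, placed within the local optima that an annealer returns, have been found to remove perturbative crossings in simulations of small systems. Whether this persists with increasing system size has remained open. In this work, we prove that it does for a class of dense maximum-weight independent set problems whose vertices come in blocks of twins. First, we show that a catalyst of bounded degree keeps the gap above $99\%$ of the problem gap throughout the anneal. The local optima may overlap and be exponentially numerous, and the couplings need no fine tuning. The linear number of couplings is optimal in order, and previously proposed linear-size catalysts fail once the local optimum is wider than the global one by a constant factor. We then analyse a recursive, measurement-guided construction of the catalyst. On a family of $N$-spin instances it finds the optimum in a constant number of polynomial-time anneals, whereas catalyst-free anneals of the same duration must be repeated $2^{\Omega(\sqrt N)}$ times. The results are asymptotic, and we claim no advantage over classical algorithms.

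## I. Introduction

Quantum annealing (QA) seeks the solution of an optimisation problem by slowly deforming a transverse-field driver into a Hamiltonian that encodes the problem [1,2]. Its run-time is governed by the smallest spectral gap along the way. A well-known obstacle is the perturbative crossing (PC). Here a wide but sub-optimal potential well holds the ground state until late in the anneal, and then gives it up across an exponentially small gap [3,4]. Such gaps have recently been established rigorously for an NP-hard class of independent set problems [5].

Several remedies have been explored. Dickson and Amin argued perturbatively that suitably inhomogeneous paths avoid these crossings [6], and proposed learning such paths from the outputs of the annealer [7]. Antiferromagnetic $XX$-interactions can remove first-order transitions in mean-field models [8–10]. For the maximum-weight independent set (MWIS) problem, numerical studies show that the benefit depends strongly on where the interactions are placed [11–13]. Choi proposed extracting the placement from measured local optima, and has argued for a polynomial run-time on structured instances, under assumptions supported by analytical and numerical evidence [14]. Rigorous gap bounds have been obtained from the Lee–Yang theorem [15], but for a class of Hamiltonians that does not contain the frustrated ones considered here.

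The closest work to ours is that of Feinstein *et al.* [16]. They place non-stoquastic couplings within the local optima, and find that the minimum gap rises to approximately the problem gap on complete multipartite graphs with up to 39 spins or up to five local optima. They also build the catalyst recursively from measurements, and find that this outperforms catalyst-free annealing on 18-spin instances. They leave open whether the protocol has any scaling advantage.

Here we adopt the Hamiltonian and the placement principle of Ref. [16], and prove both the gap enhancement and a scaling advantage. To our knowledge, these are the first rigorous results of either kind for a measurement-guided $XX$-catalyst. The proof rests on one observation: a clique of antiferromagnetic couplings makes a block of spins almost unresponsive to changes in its longitudinal field. Blocks of this kind cannot order among themselves, however they are connected in the problem graph.

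We define the setting in section II, and describe the catalyst and its effect on one block in section III. Section IV proves the gap bound and shows how many couplings are needed. Section V analyses the recursive protocol, and section VI discusses the limits of the results. Supporting proofs are given in the appendices. No numerical evidence is used.

## II. Perturbative crossings in quantum annealing

Consider a graph on $n$ vertices with weights $w_i>0$, and let $u_i=(1+\sigma^z_i)/2$ indicate whether vertex $i$ is occupied. For a set $S$ we write $N_S=\sum_{i\in S}u_i$ and $X_S=\sum_{i\in S}\sigma^x_i$. Up to a shift and a rescaling, the problem Hamiltonian of Ref. [16] is

$$H_p=-\sum_i w_iu_i+J\,\mathcal C,\qquad \mathcal C=\sum_{(i,j)\in\text{edges}}u_iu_j. \tag{1}$$

Its local optima are the maximal independent sets. With the driver $H_d=-\sum_i\sigma_i^x$ and a catalyst $H_c$, the annealing Hamiltonian is

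$$H(s)=(1-s)H_d+s(1-s)H_c+sH_p. \tag{2}$$

We denote the gap between its two lowest eigenvalues, in the full Hilbert space, by $\Delta(s)$. The problem gap is $\Delta(1)$. The schedule is always linear, $s=t/T$.

We use two parameters, $L\ge2$ and $\Lambda\ge1$. We set $\varepsilon=c_0L^{-5}$, where $c_0$ is a sufficiently small absolute constant, and assume that

$$\Lambda^{-1}\le nJ\le\Lambda,\qquad n^{-3}\le w_i\le\varepsilon J. \tag{3}$$

For complete multipartite graphs with parts of linear size, the normalisation of Ref. [16] gives $J=\Theta(n^{-1})$ and $w_i=\Theta(n^{-2})$. These satisfy equation (3) at large $n$.

It is convenient to divide out the strength of the driver:

$$G=\frac{H(s)}{1-s}=H_d+sH_c+K\mathcal C-V. \tag{4}$$

Here $K=sJ/(1-s)$ and $V=\sum_iv_iu_i$, with $v_i=sw_i/(1-s)\le\varepsilon K$. We write $V_S$ for the part of $V$ on a set $S$. The quantity $z=Kn$ measures progress through the anneal, and obeys

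$$s/\Lambda\le\min(z,1)\le2\Lambda s. \tag{5}$$

The origin of a PC is visible in equation (4). When $K$ is large and the $v_i$ are still small, the driver lowers the well around a maximal independent set $S$ by roughly $|S|$. The widest well is therefore the lowest until the weights take over.

## III. Targeted $XX$-couplings

### A. Selecting $XX$-terms

We call vertices *twins* if they are non-adjacent and have the same weight and the same neighbours. A *block* is a set of twins. Blocks can be read off from the problem graph, and a maximal independent set contains either all of a block or none of it. Given disjoint blocks $B$, we use the catalyst

$$H_c=\sum_B\frac{\gamma_B}{|B|}\sum_{i<j\in B}\sigma^x_i\sigma^x_j. \tag{6}$$

The strengths and sizes are arbitrary subject to

$$4\Lambda\varepsilon^{-3}\le\gamma_B\le\gamma,\qquad |B|\ge c_1\gamma^{16}, \tag{7}$$

where $\gamma\ge4\Lambda\varepsilon^{-3}$ is a parameter and $c_1$ is a sufficiently large absolute constant.

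If each sub-optimal part of a complete multipartite graph is taken as one block, equation (6) is the all-to-all catalyst of Ref. [16]. However, equation (7) does not involve $n$. The parts may instead be cut into blocks of constant size, giving a catalyst with bounded degree and $O(n)$ couplings.

Throughout, $C$ denotes a positive quantity bounded by a fixed polynomial in $\gamma$, whose value may change from line to line. It can absorb powers of $L$, $\Lambda$ and $1/\varepsilon$. Constants in $O(\cdot)$ are absolute within proofs, and all statements assume $n\ge C$.

### B. Properties of a catalysed block

A block of $q$ qubits in a longitudinal field $h>0$ is described by

$$G_B(h)=-X_B+\frac{g}{2q}\left(X_B^2-q\right)+hN_B,\qquad g=s\gamma_B. \tag{8}$$

Let $E_B(h)$ be its ground energy, $e_B=G_B(h)-E_B(h)$ and $\delta N_B=N_B-\langle N_B\rangle$, with the mean taken in the ground state.

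**Lemma 1.** *Let $\rho=g/\min(h,1)\ge1$ and $q\ge c_1\rho^8$. There is a $b\ge\max\{h,1/(2\rho)\}$ such that:*

*(a) the gap of $G_B(h)$ is at least $b/2$;*

*(b) $\delta N_B^2\le q(32e_B/b+4)$ as operators;*

*(c) $-E_B''(h)\le2q\rho^{-1/3}/\max(h,h^2)$.*

The proof is in appendix B. Part (c) is the essential one, since it says that the susceptibility per spin can be made as small as we like. Physically, the couplings act as a self-consistent transverse field [17] that opposes any change in the orientation of the block.

For comparison, a single uncatalysed qubit has gap $b=\sqrt{h^2+4}$ and satisfies (a) and (b) with $q=1$. Its susceptibility is $-E''=2/b^3$, which is at most $1/4$ for all real $h$ and at most $1/\max(h,h^2)$ for $h>0$.

## IV. Catalyst performance with increasing system size

### A. Main results

Let $A$ be a set of vertices and $R$ its complement. We say that the catalyst *favours* $A$ if:

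1. every vertex of $R$ has at least $n/L$ neighbours in $A$; and
2. the catalysed blocks lie in $R$ and cover all but at most $\varepsilon n$ of its vertices.

We write $w_{\min}=\min_{i\in A}w_i$.

**Theorem 1 (removal of all crossings).** *Let $A$ be the maximum-weight independent set. Suppose that every other maximal independent set is lighter by at least $(n/L)\max_{i\in A}w_i$, and that condition 2 holds. Then, for all $s\in[0,1]$,*

$$\Delta(s)\ge(1-1/L)\,w_{\min}\ge(1-1/L)\,\Delta(1).$$

Condition 1 is automatic here. Adding a vertex of $R$ to $A$ and deleting its neighbours loses at least the stated margin, so there are at least $n/L$ such neighbours. The second inequality holds because deleting the lightest vertex of $A$ costs $w_{\min}$.

Nothing is assumed about the edges between the blocks of $R$, so the local optima may overlap and be exponentially numerous. Taking $L\ge100$ gives the figure quoted in the abstract. The theorem covers the toy families of Ref. [16] at large $n$. It also covers *every* MWIS instance with $k$ vertices, integer weights at most $W$ and a unique optimum, once each vertex is replaced by $\mathrm{poly}(k,W)$ twins and the energies are scaled to satisfy equation (3). One takes $L=kW$.

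For the recursion we must also know what happens while the catalyst is incomplete.

**Theorem 2 (steering).** *Let the catalyst favour an independent set $A$, which need not be optimal. For $T\ge1$, the final state of the anneal differs from $|A\rangle$, up to a phase, by at most*

$$\eta(T)=\frac{Cn^2}{w_{\min}^3T}+Te^{-n/C}.$$

We treat the two theorems together. Let $\mathcal D$ be the diagonal operator giving the smallest number of occupied neighbours in $A$ of any vertex of $R$. It acts only on $A$, and a spin flip changes it by at most one. Define

$$\widetilde G=G+QV_R .$$

In *case I* (Theorem 1) we set $Q=0$. In *case II* (Theorem 2), $Q$ projects onto $\mathcal D=0$. This switches off the weights of $R$ far from $A$, so that $A$ becomes optimal. We fix $0<s<1$ and bound the gap of $\widetilde G$ in both cases. The endpoints follow by continuity.

### B. The reference state

Write $G=G_A+G_R+K\mathcal C-V_R$, where $G_A=-X_A-V_A$ and $G_R=-X_R+sH_c$ have ground energies $E_A$ and $E_R$.

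The qubits of $G_A$ are independent, with gaps $\omega_i=\sqrt{v_i^2+4}$. Let $\omega=\min_{i\in A}\omega_i$, and let $M^0$ count the excited qubits, so that $G_A-E_A\ge\omega M^0$. In the ground state of $G_A$, each vertex is occupied independently with probability at least $1/2$. Hoeffding's inequality and a union bound then give $\langle\mathcal D\rangle\ge3n/(8L)$. By Lemma 3 of appendix A, every state therefore satisfies

$$\langle\mathcal D\rangle\ge\frac{3n}{8L}-2\sqrt{n\langle M^0\rangle}. \tag{9}$$

Partition the qubits into *cells*, namely the catalysed blocks and the remaining single qubits. Two cells are either completely joined in the problem graph, written $B\sim B'$, or not joined at all. Let $\varphi$ minimise the energy of $G+V_R$ over states that are products over cells, and call the minimum $E_*$. No edge lies within a cell, so each factor of $\varphi$ is a ground state in the mean field

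$$h_B=K\sum_{B'\sim B}\langle N_{B'}\rangle_\varphi\le z .$$

For $i\in A$, the mean-field Hamiltonian is $-\sigma_i^x+(h_i-v_i)u_i$. From now on, $e_B$ and $\delta N_B$ refer to these mean-field Hamiltonians and to $\varphi$.

Two trial states bound $E_*$.

- The product of the ground states of $G_A$ and $G_R$ gives $E_*\le E_A+E_R+zn$.
- Leaving $R$ empty instead gives $E_*\le E_A$.

If $z\ge\varepsilon$, equations (5) and (7) give $g\ge2\varepsilon^{-2}$ for each block. A block contributes at least $-q/(2g)-g/2\ge-\varepsilon^2q$ to $E_R$, so that $E_R\ge-2\varepsilon n$. Using the first trial state for $z\le\varepsilon$ and the second otherwise,

$$E_*\le E_A+E_R+2\varepsilon n. \tag{10}$$

It follows that $\langle G_A-E_A\rangle_\varphi+K\langle\mathcal C\rangle_\varphi\le2\varepsilon n$. The first term shows that $\langle M^0\rangle_\varphi\le\varepsilon n$, and equation (9) gives $\langle\mathcal D\rangle_\varphi\ge n/(4L)$. The second term is then at least $K\langle N_R\rangle_\varphi\, n/(4L)$. Hence

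$$h_B\ge\frac{z}{4L}\quad(B\subset R),\qquad h_i\le K\langle N_R\rangle_\varphi\le8L\varepsilon\quad(i\in A). \tag{11}$$

In particular, $\langle V_R\rangle_\varphi\le1$ and each vertex of $A$ is occupied with probability at least $1/4$. Thus $\langle Q\rangle_\varphi\le n(3/4)^{n/L}$. With $\bar E=E_*-\langle V_R\rangle_\varphi$, the ground energy of $\widetilde G$ obeys

$$E_0(\widetilde G)\le\bar E+1/n. \tag{12}$$

### C. Inside the well

Let $f$ be any real function of $\mathcal D$ supported on $\mathcal D\ge n/(8L)$, so that $Qf=0$. Since $A$ is independent, expanding about $\varphi$ gives the identity

$$G=\bar E+\sum_{\text{cells}}e_B+\sum_{B\subset R}t_B\,\delta N_B, \tag{13}$$

$$t_B=K\sum_{i\in A,\ i\sim B}\delta u_i+\frac K2\sum_{B'\subset R,\ B'\sim B}\delta N_{B'}-v_B,$$

where $v_B$ is the common value of $v_i$ on $B$. The operator $t_B$ is diagonal and does not act on $B$. We may therefore treat it as a number when bounding the terms of cell $B$.

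Occupations are non-negative, so $z/(8L)-K\le h_B+t_B\le z$ on the support of $f$. Put $\lambda=1/(32L)$ and $h'=h_B+t_B/(1-\lambda)$. Then both $h_B$ and $h'$ lie in the interval

$$I=[z/(16L),\,2z].$$

For fields in $I$, equations (5) and (7) give $\varepsilon^{-3}\le\rho\le16L\Lambda\gamma\le\gamma^2$. Lemma 1 therefore applies to every catalysed block.

Let $\chi_B$ be the maximum of $-E_B''$ on $I$. Since $E_B'(h_B)=\langle N_B\rangle_\varphi$, Taylor's theorem gives

$$\begin{aligned}(1-\lambda)e_B+t_B\delta N_B&=(1-\lambda)\left[G_B(h')-E_B(h_B)-(h'-h_B)E_B'(h_B)\right]\\&\ge-\chi_Bt_B^2 .\end{aligned} \tag{14}$$

This eliminates all the interactions, at a price set by the susceptibilities. By Lemma 1(c), and because at most $\varepsilon n$ qubits of $R$ are uncatalysed,

$$\sum_{B\subset R}\chi_B\le\frac{3\varepsilon n\,(16L)^2}{\max(z,z^2)}. \tag{15}$$

It remains to bound $t_B^2$. Let $\Pi_B$ project onto the excited states of a cell, and put $M_A=\sum_{i\in A}\Pi_i$ and $e_R=\sum_{B\subset R}e_B$. For $B\subset R$, parts (a) and (b) of Lemma 1 give

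$$\Pi_B\,\delta N_B^2\,\Pi_B\le40|B|e_B/h_B,\qquad\langle\delta N_B^2\rangle_\varphi\le4|B|.$$

Applying Lemma 2 of appendix A to the two sums in $t_B$, and using equation (11), we obtain

$$t_B^2\le O(K^2n)\,(M_A+Le_R/z+1). \tag{16}$$

Equations (15) and (16) together bound the total price:

$$\sum_{B\subset R}\chi_Bt_B^2\le O(\varepsilon L^3)\,[M_A+e_R+\min(z,1)].$$

We also have $e_i\ge(\omega-8L\varepsilon)\Pi_i$ for $i\in A$. Since $\varepsilon L^3=c_0L^{-2}$, we conclude that

$$f(\widetilde G-\bar E)f\ge f\left[\Big(\omega-\frac{O(c_0)}{L^2}\Big)M_A+\frac{e_R}{64L}-\frac{O(c_0)}{L^2}\min(z,1)\right]f. \tag{17}$$

### D. Outside the well

We next show that, on states supported on $\mathcal D\le n/(4L)$,

$$\widetilde G\ge E_*+\frac{\omega n}{512L^2}. \tag{18}$$

We have $\widetilde G\ge E_R+G'$, where $G'=G_A+K\mathcal C-(1-Q)V_R$. Both $G'$ and $\mathcal D$ commute with the occupations in $R$, so we may fix the occupied subset $U\subseteq R$. By equation (10), it suffices to show that

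$$G'-E_A\ge\frac{\omega n}{256L^2}-16\varepsilon n .$$

If $U$ is empty or $K\le16$, then $G'\ge G_A-16\varepsilon n$. The claim follows because equation (9) forces $\langle M^0\rangle\ge n/(256L^2)$.

Otherwise, let $A_U$ be the set of neighbours of $U$ in $A$, so that $|A_U|\ge n/L$. A free vertex of $A$ has ground energy $-(\omega_i+v_i)/2$. With an added penalty of at least $Ku_i/2$, its ground energy is at least $-4/K$.

In case II, every vertex of $U$ violates an edge whenever $Q=0$. Its weight is then absorbed by half of the penalty, giving $G'\ge G_A+KN_{A_U}/2$. Thus

$$G'-E_A\ge\sum_{i\in A_U}\Big(\frac{\omega_i}{2}-\frac4K\Big)\ge\frac{\omega n}{4L}.$$

In case I, delete endpoints of edges inside $U$ one at a time until a non-empty independent set $U'$ remains. Each deletion saves a penalty larger than the weight lost. The set $U'\cup(A\setminus A_U)$ is independent and is not contained in $A$. Writing $\bar v=\max_{i\in A}v_i$, the margin therefore gives

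$$\sum_{j\in U'}v_j\le\sum_{i\in A_U}v_i-\frac{n\bar v}{L}.$$

Since $(\omega_i-v_i)/2\ge1/(1+\bar v)\ge8/K$, we find

$$G'-E_A\ge\frac{n\bar v}L+\sum_{i\in A_U}\Big(\frac{\omega_i-v_i}2-\frac4K\Big)\ge\frac nL\Big(\bar v+\frac1{2+2\bar v}\Big)\ge\frac{\omega n}{8L}.$$

This proves equation (18).

### E. The spectral gap

Let $f=\cos\vartheta(\mathcal D)$ and $\bar f=\sin\vartheta(\mathcal D)$. The angle equals $\pi/2$ for $\mathcal D\le n/(8L)$, vanishes for $\mathcal D\ge n/(4L)$, and is linear in between. Only $X_A$ fails to commute with $\mathcal D$. The localisation formula of appendix A therefore gives

$$\widetilde G\ge f\widetilde Gf+\bar f\widetilde G\bar f-O(L^2/n). \tag{19}$$

Consider any state orthogonal to $f\varphi$. Its $f$-component is orthogonal to $\varphi$, and so contains an excitation in $A$ or in $R$. By Lemma 1(a), an excitation in $R$ raises $e_R$ by at least $\max\{z/(8L),1/(4\gamma^2)\}$. For small $c_0$, this dominates the last term of equation (17). Its $\bar f$-component obeys equation (18). The min–max principle and equation (12) now give

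$$\mathrm{gap}(\widetilde G)\ge\min\left\{\Big(1-\frac1{2L}\Big)\omega,\ \frac{1+z}{C}\right\}. \tag{20}$$

Finally, we multiply by $1-s$. We have $(1-s)(1+z)\ge1/\Lambda$ and

$$(1-s)\omega=\sqrt{s^2w_{\min}^2+4(1-s)^2}\ge\frac{w_{\min}}{\sqrt{1+w_{\min}^2/4}}.$$

As $w_{\min}\le\Lambda/n$, the gap of $(1-s)\widetilde G$ is at least $(1-1/L)w_{\min}$. Case I is Theorem 1. ∎

In case II, the same bound shows that the modified anneal can be followed adiabatically. Appendix C shows that the true dynamics is exponentially insensitive to the modification, which proves Theorem 2.

### F. The number of couplings required

Consider a complete bipartite graph with parts $S_0$ and $S_1$ of sizes $n_0=\nu n$ and $n_1=(1-\nu)n$, where $\nu<1/2$ is fixed. The total weights satisfy $J\ge W_0>W_1>0$ and are split evenly within each part, and $J\le\Lambda/n$.

We now allow any $XX$-catalyst within $S_1$, with couplings of either sign. We require only that each coupling can be assigned to one of its two qubits, so that no qubit is assigned a total absolute strength above a constant $\gamma$.

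**Theorem 3.** *If the ground energy of $-X_{S_1}+H_c$ is at most $-(1+\kappa)n_0$ for a constant $\kappa>0$, then $\min_s\Delta(s)\le e^{-\Omega(n)}$.*

The proof is in appendix D. The hypothesis holds whenever $S_1$ contains $(1+\kappa)n_0$ vertices with no couplings between them. To see this, point those spins along $x$ and leave the rest empty.

A successful catalyst must therefore have at least $n_1-(1+\kappa)n_0=\Omega(n)$ couplings, for any sufficiently small fixed $\kappa$. This matches Theorem 1 in order.

Their arrangement also matters. The two linear-size catalysts of Ref. [16] attach every coupling to one of two or four hub vertices, leaving the other vertices mutually uncoupled. They were tested with $n_1=n_0+1$. Theorem 3 shows that, at any bounded strength, they leave an exponentially small gap for every fixed ratio $n_1/n_0>1$.

## V. Recursive protocol for $XX$-catalyst construction

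### A. Protocol description

The protocol follows the measure-and-update structure of Ref. [16], with a deterministic update rule. We first partition the vertices into blocks satisfying equation (7). Initially, no vertex is *explored* and $H_c=0$. Each iteration has four steps:

1. Make one call to the annealer.
2. Apply steepest descent in $H_p$ to the measured state, and mark the vertices of the resulting local optimum as explored.
3. If all vertices are explored, return the heaviest set seen.
4. Otherwise, catalyse exactly those explored blocks that have an unexplored neighbour.

The protocol does not need to know or recognise the global optimum.

### B. Exponential advantage over catalyst-free annealing

Fix $k\ge2$. Consider a $k$-partite graph with parts $S_1,\dots,S_k$ of sizes $\nu_an$, each a union of blocks. Every vertex is adjacent to at least half of every other part, and the edges are otherwise arbitrary.

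Put $L_a=2/\nu_a$ and $\varepsilon_a=c_0L_a^{-5}$. We assume that the fixed fractions $\nu_a$ decrease quickly enough that $\sum_{b>a}\nu_b\le\varepsilon_a$. We impose equations (3) and (7) with $\varepsilon=\varepsilon_k$, and require $w_i\ge n^{-2}/\Lambda$. The unique optimum is one of the parts other than $S_1$.

Complete $k$-partite graphs with these sizes, weighted and normalised as in Ref. [16], are examples. Our instance consists of $n$ disjoint copies of such a graph, and so has $N=n^2$ spins.

**Theorem 4.** *On this instance, the protocol with $T=n^9$ returns the optimum after $k$ calls with probability at least $1-C/n$. With blocks of constant size, it uses $O(N)$ couplings. For every $T$ with $n^9\le T\le e^{n/C}$, a catalyst-free call returns the optimum with probability at most $4^{-\sqrt N}$, even after steepest descent.*

*Proof.* The copies evolve independently, so consider one of them. Suppose that the first $a-1$ calls returned $S_1,\dots,S_{a-1}$. These parts are then exactly the catalysed vertices.

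Every vertex outside $S_a$ has at least $n/L_a$ neighbours in $S_a$, and at most $\varepsilon_an$ such vertices are uncatalysed. The catalyst therefore favours $S_a$. By Theorem 2, the next call returns $S_a$ except with probability $\eta(n^9)^2\le C/n^2$. A union bound over the $k$ calls and $n$ copies proves the first claim.

The empty catalyst favours $S_1$. Throughout the stated range of $T$ we have $\eta(T)\le1/2$, so each copy ends in $S_1$ with probability at least $3/4$. This set is a local optimum and is unchanged by descent. All $n$ copies avoid it with probability at most $4^{-n}$. ∎

Catalyst-free annealing thus needs $2^{\Omega(\sqrt N)}$ calls where the recursive protocol needs $k$. Lengthening the anneal does not help until $T$ is itself exponential in $\sqrt N$.

### C. Overlapping local optima

Theorem 4 uses a separation of sizes to identify which well each full anneal selects. This requirement can be dropped if the anneal is measured early, at the point $s_*$ where $z=\varepsilon$.

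**Theorem 5.** *Consider any graph satisfying equation (3) whose vertices form $k$ maximal classes of twins, each of size at least $n/L$. Run the protocol with $T=n^3$, measuring at $s_*$. With probability at least $1-C/n$, every call yields a new local optimum and the protocol stops within $k$ calls. If the global optimum has a vertex that belongs to no other maximal independent set, the protocol then returns the global optimum.*

The proof is in appendix E. The last condition holds for complete multipartite graphs. It also holds for the planted optimum of the quasi-random instances of Ref. [16], whose generator reserves one vertex for each planted set and joins it to every vertex outside that set. Theorem 5 therefore applies to both test families, once each vertex is replaced by sufficiently many twins.

## VI. Discussion

We have shown that non-stoquastic couplings within the local optima can keep the gap close to the problem gap over the whole anneal. This holds for all sufficiently large systems, and for arbitrarily many overlapping local optima. A bounded number of couplings per spin suffices, and on bipartite instances with a fixed ratio of widths a linear total is necessary. We have also shown that constructing the catalyst from measurements can reduce the number of calls to the annealer from exponential in $\sqrt N$ to constant.

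These results have several limitations. The constants are very large and have not been optimised, so the theorems say nothing about the sizes simulated in Ref. [16]. The proofs need twin blocks, and a linear number of edges from each excluded vertex into the favoured set. Sparse graphs are not covered. The lower bound in Theorem 4 concerns the linear schedule over the stated range of times. Its exponential form comes from asking a single call to solve all copies at once. For one copy we prove only the bound $\eta(T)^2$.

Nor do the results imply a speed-up over classical algorithms. The instances of Theorems 4 and 5 are classically easy. Theorem 1 does cover NP-hard families, but there the difficulty lies in finding the set to be catalysed, and no protocol can always do this efficiently unless $\mathrm{NP}\subseteq\mathrm{BQP}$.

The interactions were controlled through the total susceptibility in equation (15). It would be of interest to find catalysts that make this quantity small on graphs without twins, and to determine the smallest block size that suffices in practice.

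## Appendix A: General estimates

**Localisation.** Let $f=\cos\vartheta$ and $\bar f=\sin\vartheta$, with $\vartheta$ diagonal in a basis $\{|x\rangle\}$. For any operator $Y$,

$$\langle x|\,Y-fYf-\bar fY\bar f\,|y\rangle=[1-\cos(\vartheta_x-\vartheta_y)]\,\langle x|Y|y\rangle .$$

This is the discrete form of the IMS formula [18].

**Lemma 2.** *Let $Z_B$ be Hermitian operators on disjoint sets $B$ containing $m$ qubits in total. Suppose $\langle Z_B\rangle=0$ in a state $\varphi_B$, and put $\Pi_B=1-|\varphi_B\rangle\langle\varphi_B|$. Then*

$$\Big(\sum_BZ_B\Big)^2\le8m\sum_B\frac{\Pi_BZ_B^2\Pi_B}{|B|}+4\sum_B\langle Z_B^2\rangle.$$

*In particular, if each $Z_B$ is a single-qubit projector minus its mean, the right side is at most $m(8M+1)$, where $M=\sum_B\Pi_B$.*

*Proof.* Write $Z_B=O_B+O_B^\dagger+P_B$, with $O_B=(1-\Pi_B)Z_B\Pi_B$ and $P_B=\Pi_BZ_B\Pi_B$. Let $O$ and $P$ be the sums over $B$. Then

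$$(O+O^\dagger+P)^2\le4(O^\dagger O+OO^\dagger)+2P^2,\qquad[O,O^\dagger]\le\sum_B\langle Z_B^2\rangle .$$

The Cauchy–Schwarz inequality gives $O^\dagger O\le m\sum_BO_B^\dagger O_B/|B|$, and likewise for $P^2$. Finally, $O_B^\dagger O_B+P_B^2=\Pi_BZ_B^2\Pi_B$. ∎

The next estimate is a transport inequality of the kind introduced in Ref. [19].

**Lemma 3.** *Let $\mathcal D$ be diagonal on at most $n$ qubits and change by at most one under a spin flip. Let $M=\sum_i\Pi_i$ count the flips away from a product state $\varphi^0$. In any state, $|\langle\mathcal D\rangle-\langle\mathcal D\rangle_{\varphi^0}|\le2\sqrt{n\langle M\rangle}$.*

*Proof.* Reset the qubits to $\varphi^0$ one at a time. The probability $p_i=\langle\Pi_i\rangle$ is unaffected by resetting other qubits. By the gentle-measurement inequality, resetting qubit $i$ changes the state by at most $2\sqrt{p_i}+p_i$ in trace norm. It leaves the reduced state of the other qubits unchanged.

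The operator $\mathcal D$ is within $1/2$ in norm of an operator that does not act on qubit $i$. Its mean therefore changes by at most $2\sqrt{p_i}$. Summing over $i$ and applying the Cauchy–Schwarz inequality gives the result. ∎

The last estimate is a discrete Agmon bound [20].

**Lemma 4.** *Let $P_0\le\dots\le P_m$ be projectors and let $Y$ be Hermitian. Suppose that $P_mYP_m\ge\beta P_m$ with $\beta>0$. Suppose also that $P_jY(1-P_{j+1})=0$ and $\|P_jY(1-P_j)\|\le\tau$ for $j<m$. Then, for any vector $\xi$,*

$$\|P_0\xi\|\le\Big(1+\frac{\beta^2}{4\tau^2}\Big)^{-m/2}\|\xi\|+\frac2\beta\|P_mY\xi\|.$$

*Proof.* We have $P_jYP_j\xi=P_jY\xi-P_jY(P_{j+1}-P_j)\xi$, so that

$$\beta\|P_j\xi\|\le\|P_mY\xi\|+\tau\|(P_{j+1}-P_j)\xi\| .$$

If $\|P_0\xi\|\le2\|P_mY\xi\|/\beta$, we are done. Otherwise $\|P_{j+1}\xi\|^2\ge(1+\beta^2/4\tau^2)\|P_j\xi\|^2$ for every $j<m$. ∎

## Appendix B: Spectrum of a catalysed block

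We prove Lemma 1 by a Bogoliubov approximation, controlled by localising in the number of excitations as in Ref. [21]. We drop the label $B$.

**Rotated frame.** By the intermediate value theorem, there is a $\Gamma\in(0,1]$ such that

$$\Gamma=1-g\sin\theta,\qquad b=\sqrt{h^2+4\Gamma^2},\quad\sin\theta=2\Gamma/b,\quad\cos\theta=h/b .$$

Clearly $b\ge h$. If $g\le1/2$ then $b\ge1$, and otherwise $h\ge g/\rho>1/(2\rho)$. Thus $b\ge1/(2\rho)$.

Work in the eigenbasis of $-\Gamma\sigma^x+hu$. Let $M$ count the excited qubits, and let $\Theta$ be the sum of the single-qubit flips in this basis. With $\bar N=q(1-\cos\theta)/2$,

$$N-\bar N=M\cos\theta+\tfrac12\Theta\sin\theta,\qquad X-q\sin\theta=\Theta\cos\theta-2M\sin\theta .$$

Put $\alpha=g/(2b)\le\rho/2$, and for $t\in\{0,1/16\}$ define

$$F_t=M+\frac\alpha q(X-q\sin\theta)^2-\frac tq(N-\bar N)^2 .$$

The choice of $\Gamma$ makes $G_B(h)=bF_0+\text{const}$. Lemma 2 gives $F_t\ge M/2-1/16$ and $\Theta^2\le4q(8M+1)$.

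**Bosonic comparison.** Introduce $q$ bosonic modes $a_i$, and define

$$\mathbf M=\sum_ia_i^\dagger a_i,\qquad y=q^{-1/2}\sum_i(a_i+a_i^\dagger),\qquad\mathbf F_t=\mathbf M+\mu_ty^2,$$

where $\mu_t=\alpha\cos^2\theta-\tfrac t4\sin^2\theta$. The uniform mode has frequency $\Omega_t=\sqrt{1+4\mu_t}$ and the others have frequency one. The ground energy is $(\Omega_t-1)/2$, and $\mathbf F_0$ has gap at least one.

Identify the qubits with the range of the projector $P$ onto at most one boson per mode. Then $P\mathbf MP=M$ and $Py^2P=(\Theta^2+2M)/q$. Set $\ell=q^{1/6}$. Compressed to $M\le\ell$, the operators $F_t$ and $P\mathbf F_tP$ differ in norm by $O(\rho\ell^{3/2}q^{-1/2})$.

Now localise with an angle that rises linearly from $0$ at $M=\ell/2$ to $\pi/2$ at $M=\ell$. Both $F_t$ and $\mathbf F_t$ change the excitation number by at most two, through blocks of norm $O(\rho\ell)$ in this range. The localisation error is therefore $O(\rho/\ell)$.

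On the support of $\bar f$ we have $F_t\ge\ell/4-1/16$, which exceeds $(\Omega_t+1)/2$. On the support of $f$ we use the bosonic spectrum. Writing $o$ for any error of size $O(\rho q^{-1/6})$, the min–max principle gives

$$E_0(F_t)\ge\frac{\Omega_t-1}2-o,\qquad E_1(F_0)\ge\frac{\Omega_0+1}2-o .$$

For an upper bound, let $\Phi$ be the ground state of $\mathbf F_0$. It has $\langle\mathbf M\rangle\le\mu_0\le\rho$, so $\|f\Phi\|^2\ge1-o$. The localisation formula bounds the expectation of $\mathbf F_0-(\Omega_0-1)/2$ in $f\Phi$ by $o$.

The vector $f\Phi$ contains at most $\ell$ bosons, all in the uniform mode. Two of them share a site with probability at most $\ell^2/q$. Applying $P$ therefore changes the expectation by $O(\rho\ell\cdot\ell q^{-1/2})=o$. Hence

$$E_0(F_0)\le\frac{\Omega_0-1}2+o .$$

Since $q\ge c_1\rho^8$, the error $o$ is an arbitrarily small multiple of $\rho^{-1/3}$. This proves (a).

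**Fluctuations.** We have $F_0=E_0(F_0)+e/b$ and $\Omega_0-\Omega_{1/16}\le1/(16\Omega_0)$. Therefore

$$\frac{(N-\bar N)^2}q=16(F_0-F_{1/16})\le\frac{16e}b+\frac1{2\Omega_0}+o. \tag{B1}$$

Taking the ground-state expectation shows that $(\langle N\rangle-\bar N)^2\le q$, and (b) follows.

**Susceptibility.** Second-order perturbation theory gives the exact formula

$$-E''=2\sum_{j>0}\frac{|\langle j|N|0\rangle|^2}{E_j-E_0}.$$

For $h\le1$, part (a) and equation (B1) give

$$-E''\le\frac qh\Big(\frac{2\cos\theta}{\Omega_0}+o\Big).$$

In this range $\alpha=\tfrac12\rho\cos\theta$, so the arithmetic–geometric mean inequality gives

$$\frac{\Omega_0^2}{\cos^2\theta}=\frac1{\cos^2\theta}+2\rho\cos\theta\ge3\rho^{2/3}.$$

This proves (c) for $h\le1$.

For $h\ge1$ we have $g=\rho$. With $Y=\sum_i\sigma_i^y$, the double-commutator sum rule gives

$$-E''\le\frac{\langle[N,[G_B,N]]\rangle}{(b/2)^2}\le\frac4{h^2}\Big\langle X-\frac gqX^2+\frac gqY^2\Big\rangle .$$

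Here $X-gX^2/q\le q/(4g)$. Lemma 2 gives $Y^2\le4q(8M+1)$, and $\langle M\rangle\le E_0(F_0)\le\alpha$. Hence

$$-E''\le\frac q{h^2}\left[\frac1\rho+O(\rho^2/q)\right],$$

which proves (c) for $h\ge1$. ∎

## Appendix C: Dynamics with an incomplete catalyst

Here we prove Theorem 2. In case II, let

$$\widetilde H=(1-s)\widetilde G=H(s)+sQW_R,\qquad W_R=\sum_{j\in R}w_ju_j\le\Lambda .$$

Its gap is at least $w_{\min}/2$, and its first two $s$-derivatives have norm at most $Cn$. Let $\phi(s)$ be its real, normalised ground state and $E(s)$ the ground energy, and put $Y=\widetilde H-E$.

At $s=0$, the state $\phi$ is the initial state of the anneal. At $s=1$ it is $|A\rangle$. This is because $\widetilde H(1)\ge-\sum_{i\in A}w_iu_i+J\mathcal C/2$, whose unique minimiser $A$ attains equality.

We use the first-order adiabatic expansion [22]. Let $\zeta\perp\phi$ solve $Y\zeta=\phi'$. Differentiating the eigenvalue equation and the reduced resolvent gives $\|\zeta\|,\|\zeta'\|\le Cn^2/w_{\min}^3$. The vector

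$$\Psi=e^{-iT\int_0^sE}\,(\phi+i\zeta/T)$$

satisfies $\|i\Psi'-T\widetilde H\Psi\|=\|\zeta'\|/T$. By Duhamel's formula, the true final state differs from $|A\rangle$, up to a phase, by at most

$$\frac{Cn^2}{w_{\min}^3T}+\Lambda\max_s\big(T\|Q\phi\|+\|Q\zeta\|\big). \tag{C1}$$

Let $P_j$ project onto $\mathcal D\le j$, so that $Q=P_0$. By equations (12) and (18), Lemma 4 applies with $\beta=(1-s)\omega n/C$ and $\tau=(1-s)n$. Note that $\beta/\tau\ge1/C$ and $\beta\ge n^{-2}/C$. For $j+m\le n/(4L)$ we obtain

$$\|P_j\xi\|\le e^{-m/C}\|\xi\|+Cn^2\|P_{j+m}Y\xi\| .$$

Take $m=\lfloor n/(16L)\rfloor$ and apply this three times, absorbing polynomial factors into the exponentials.

1. From $Y\phi=0$, we get $\|P_{2m+1}\phi\|\le e^{-n/C}$.
2. From $Y\phi'=-Y'\phi$, where $Y'$ changes $\mathcal D$ by at most one, we get $\|P_m\phi'\|\le e^{-n/C}$.
3. From $Y\zeta=\phi'$, we get $\|P_0\zeta\|\le e^{-n/C}$.

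Substituting into equation (C1) proves the theorem. ∎

## Appendix D: Catalysts that leave a crossing

Here we prove Theorem 3. Write $N_a=N_{S_a}$ and $v_*=sW_0/(1-s)\le K$, and consider $K\ge1$. Leaving $S_1$ empty, with $S_0$ either full or pointing along $x$, gives $E_0(G)\le-\max(n_0,v_*)$.

Any state with $\langle G\rangle\le0$ satisfies $K\langle N_0N_1\rangle\le(1+\gamma)n+2K$. Hence

$$\langle\min(N_0,N_1)\rangle\le\sqrt{(3+\gamma)n}. \tag{D1}$$

Moreover, $|\langle\sigma^x_i\rangle|$ and $|\langle\sigma^x_i\sigma^x_j\rangle|$ are at most $2\sqrt{\langle u_i\rangle}$. The transverse terms assigned to a set $S$ thus contribute at most $2(1+\gamma)\sqrt{n\langle N_S\rangle}$ in absolute value. Let $\delta>0$ be a small constant depending on $\nu$, $\kappa$ and $\gamma$.

**A barrier separates the wells.** Suppose a state with $\langle G\rangle\le0$ is supported on $|N_1-N_0|\le\delta n$. By equation (D1), $\langle N_0+N_1\rangle\le2\delta n$. Its energy is therefore at least

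$$-2(1+\gamma)\sqrt{2\delta}\,n-2\delta v_*/\nu\ge-\tfrac12\max(n_0,v_*).$$

So $G-E_0\ge n_0/2$ on this region. Apply Lemma 4 to the projectors onto $|N_1-N_0|\le2j+2$, with $\tau=(1+\gamma)n$. For every $K\ge1$, the ground state has weight $e^{-\Omega(n)}$ on $|N_1-N_0|\le2$.

**The wider well is lower at $K=1$.** Here $1-s\le J$, so the hypothesis gives $E_0\le-(1+\kappa)n_0+\gamma\Lambda$.

A state with $\langle G\rangle\le0$ supported on $N_1-N_0\le\delta n$ has $\langle N_1\rangle\le2\delta n$, by equation (D1). Its energy is at least $-n_0-2(1+\gamma)\sqrt{2\delta}\,n-2$, which exceeds $E_0$ by $\Omega(n)$. Let $P$ project onto $N_1\le N_0$. By Lemma 4, the ground state at $K=1$ has $\langle P\rangle=e^{-\Omega(n)}$.

**The crossing.** At $s=1$, the ground state has $\langle P\rangle=1$. Either the gap vanishes at some intermediate point, or the ground state $\phi$ varies continuously and $\langle P\rangle=1/2$ somewhere. At that point $(1-2P)\phi$ is a unit vector orthogonal to $\phi$, and its energy exceeds $E_0$ by

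$$-4\langle\phi|PG(1-P)|\phi\rangle .$$

This matrix element involves only components with $|N_1-N_0|\le2$, and so is $e^{-\Omega(n)}$. Since $\Delta(s)\le\mathrm{gap}(G)$, the theorem follows. ∎

## Appendix E: Recursion with overlapping optima

Here we prove Theorem 5. The explored set is always a union of twin classes. Let $R$ be the set of catalysed vertices and $A$ its complement. Each vertex of $R$ is adjacent to an unexplored class, so the catalyst favours $A$, although $A$ need not be independent. If $R$ is empty, take $f=1$ below.

**The gap up to $s_*$.** For $z\le\varepsilon$ we repeat section IV with $Q=0$. Equation (10) needs only the first trial state, and we use $h_i\le z$ for $i\in A$. Equation (18) needs only the case $K\le16$. Neither uses the independence or the optimality of $A$.

Equation (13) acquires the additional terms

$$\sum_{i\in A}t_i\,\delta u_i,\qquad t_i=\frac K2\sum_{j\in A,\ j\sim i}\delta u_j .$$

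A single qubit has $-E''\le1/4$, so the argument of equation (14) gives $e_i/2+t_i\delta u_i\ge-t_i^2/4$. By Lemma 2,

$$\sum_{i\in A}t_i^2\le z^2(8M_A+1)\le\varepsilon z(8M_A+1).$$

Equation (17) therefore holds with $\omega/2$ in place of $\omega$, and $\Delta(s)\ge1/C$ on $[0,s_*]$. The adiabatic estimate of appendix C, with $Q=0$, shows that the state at $s_*$ is within $Cn^2/T=C/n$ of the ground state.

**The measured state.** Equations (12) and (17)–(19) show that this ground state has

$$\langle f(M_A+e_R)f\rangle\le C,\qquad\langle\bar f^2\rangle\le C/n .$$

By Lemma 2, applied as for equation (16), the occupation of each class deviates from its mean in $\varphi$ by at most $Cn$ in mean square.

In $\varphi$, every class in $A$ is at least one quarter full. For a catalysed block, the empty trial state gives $E_B(h_B)\le0$, and so $h_B\langle N_B\rangle_\varphi\le\varepsilon^2|B|$ at $z=\varepsilon$. By equation (11), $\langle N_R\rangle_\varphi\le4L\varepsilon n$.

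Chebyshev's inequality now shows that, with probability at least $1-C/n$, every unexplored class has at least $n/(8L)$ occupied vertices, while $R$ has fewer than $n/(16L)$ in total.

**Descent.** Since $w_i\le\varepsilon J$, steepest descent first removes vertices with the largest number of occupied neighbours, until no edge is violated. After that it only adds vertices.

Once a class loses a vertex, its remaining vertices have strictly more occupied neighbours than any occupied vertex adjacent to them. No such adjacent vertex is therefore removed until the class is empty.

Suppose that every unexplored class loses a vertex. Consider the last class to lose its first vertex, just before it does so. It has an occupied neighbour, which must be unexplored or lie in $R$.

- An unexplored neighbour belongs to a class that has lost a vertex but is not empty. This contradicts the preceding paragraph.
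- If all its occupied neighbours lie in $R$, there are fewer than $n/(16L)$ of them. Each of them has at least $n/(8L)$ occupied neighbours and would be removed first, which is again a contradiction.

Some unexplored class thus survives, and the resulting maximal independent set contains all of it.

Each call therefore explores a new class, and the protocol stops within $k\le L$ calls, with total failure probability at most $C/n$. Every vertex then belongs to some returned local optimum. If a vertex belongs only to the global optimum, that optimum has been seen, and is returned in step 3. ∎

## References

[1] T. Kadowaki and H. Nishimori, Phys. Rev. E **58**, 5355 (1998).

[2] T. Albash and D. A. Lidar, Rev. Mod. Phys. **90**, 015002 (2018).

[3] M. H. S. Amin and V. Choi, Phys. Rev. A **80**, 062326 (2009).

[4] B. Altshuler, H. Krovi and J. Roland, Proc. Natl. Acad. Sci. USA **107**, 12446 (2010).

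[5] X. Zhao, F. Wang and B. Wu, arXiv:2612.24155.

[6] N. G. Dickson and M. H. S. Amin, Phys. Rev. Lett. **106**, 050502 (2011).

[7] N. G. Dickson and M. H. Amin, Phys. Rev. A **85**, 032303 (2012).

[8] Y. Seki and H. Nishimori, Phys. Rev. E **85**, 051112 (2012).

[9] T. Albash, Phys. Rev. A **99**, 042334 (2019).

[10] K. Takada, Y. Yamashiro and H. Nishimori, arXiv:1912.09189.

[11] N. Feinstein, L. Fry-Bouriaux, S. Bose and P. A. Warburton, arXiv:2203.06779.

[12] R. Ghosh, L. A. Nutricati, N. Feinstein, P. A. Warburton and S. Bose, arXiv:2409.13029.

[13] J. Chen, N. Feinstein and P. A. Warburton, arXiv:2611.20902.

[14] V. Choi, arXiv:2105.02110; arXiv:2601.17686.

[15] S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401; C. Rayudu and J. Takahashi, arXiv:2607.10765.

[16] N. Feinstein, S. Schulz, R. J. Banks, R. Ghosh, K. Michielsen, S. Bose and P. A. Warburton, *Mitigating small gaps in quantum annealing through recursive $XX$-catalyst construction*, arXiv:2611.04840.

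[17] M. Dadgar and C. L. Baldwin, arXiv:2607.13150.

[18] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).

[19] G. De Palma, M. Marvian, D. Trevisan and S. Lloyd, IEEE Trans. Inf. Theory **67**, 6627 (2021).

[20] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[21] M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[22] S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).
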